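\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\gl}{\mathsf{GL}}
\newcommand{\aca}{\mathrm{ACA}_0}
\newcommand{\wo}{\mathtt{wo}(\prec)}
\newcommand{\IPC}{\mathtt{IPC}}
\newcommand{\Der}{\mathtt{Proof}_T}
\newcommand{\Prf}{\mathtt{Prf}}
\newcommand{\Step}{\mathtt{Step}}
\newcommand{\pr}[1]{[#1]_T}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}

\begin{document}

\title{The omega-rule interpretation of transfinite provability logic without Kripke models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\prec$ be a recursive well-order. Fern\'andez-Duque and Joosten proved that the logic $\glp_\prec$ is sound and complete when $[\lambda]$ means provability in a suitable second-order theory by $\omega$-rules nested to depth $\lambda$.

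We give a short, self-contained proof of their theorem under the same hypotheses. It uses no modal completeness theorem, no auxiliary logic and no Solovay function. The interpretation refuting a formula is read off from the order in which its own subformulas receive proofs.
\end{abstract}

\section{Introduction}

When $\Box$ is read as provability in a sound arithmetic theory, the modal principles that the theory can verify are exactly those of the G\"odel--L\"ob logic $\gl$. This is Solovay's theorem \cite{Solovay}. Japaridze \cite{Japaridze} extended it to a logic $\glp_\omega$ whose modality $[n]$ allows $n$ nested applications of the $\omega$-rule. Fern\'andez-Duque and Joosten \cite{FJ} then carried the iteration along an arbitrary recursive well-order $\prec$. Their main theorem says that the resulting provability logic is $\glp_\prec$, for every sound, representable extension of $\aca$ which proves that $\prec$ is well-ordered and that the iteration exists.

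Their completeness proof has several layers. A formula is translated from $\glp_\prec$ to $\glp_\omega$, and from there to Beklemishev's logic $\mathsf J$. The completeness theorem for $\mathsf J$ provides a finite countermodel. Finally, a self-referential path through this model is defined, and its limit is analyzed inside each provability predicate.

We prove the same theorem without these layers. Given an unprovable formula $\phi$, we attach a sentence $\psi^*$ to each subformula $\psi$. We list those subformulas $[\lambda]\psi$ for which $\psi^*$ is $\lambda$-provable, sorted first by $\lambda$ and then by least proof. L\"ob's axiom lets us assign a maximal consistent set to every possible list in advance, and $\psi^*$ says: \emph{$\psi$ belongs to the set assigned to the actual list.} There are only finitely many lists, so no question of termination or convergence arises.

Soundness also becomes shorter, since one transfinite induction yields both introspection principles together with the property of proofs that completeness requires. We take for granted only textbook facts, which are stated in Sections \ref{SecLogic} and \ref{SecSOA}.

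\paragraph{Plan of the paper} Sections \ref{SecLogic}--\ref{SecOmega} set up the logic, the arithmetic and the provability predicates. Section \ref{SecIntro} fixes the theories we work with. Soundness is proved in Section \ref{SecSound}. Section \ref{SecComplete} compares our argument with earlier ones and proves the main result, Theorem \ref{Main}. Appendix \ref{AppBase} comments on the base theory.

\section{The logic $\glp_\prec$}\label{SecLogic}

Throughout, $\prec$ is a recursive well-order of the natural numbers, which we denote by $\xi,\lambda,\mu$ when they are compared under $\prec$. Modal formulas $\phi,\psi,\chi,\theta$ are generated from propositional variables and $\bot$ by $\neg$, $\wedge$ and the operators $[\lambda]$. The logic $\glp_\prec$ has Modus Ponens and Necessitation for each $[\lambda]$ as rules. Its axioms are the tautologies and all instances of
\begin{enumerate}
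\item $[\lambda](\psi\to\chi)\to([\lambda]\psi\to[\lambda]\chi)$,
\item $[\lambda]([\lambda]\psi\to\psi)\to[\lambda]\psi$,
\item $[\lambda]\psi\to[\mu]\psi$ for $\lambda\prec\mu$,
\item $\neg[\lambda]\psi\to[\mu]\neg[\lambda]\psi$ for $\lambda\prec\mu$.
\end{enumerate}
The first two schemes yield $[\lambda]\psi\to[\lambda][\lambda]\psi$ \cite[Chapter 1]{Boolos}, so by the third
\begin{equation}\label{EqUp}
\glp_\prec\vdash[\lambda]\psi\to[\mu]\psi\wedge[\mu][\lambda]\psi\qquad\text{for }\lambda\peq\mu.
\end{equation}
A set of formulas is \emph{consistent} if $\glp_\prec$ refutes no finite conjunction of its members. By Lindenbaum's lemma, each consistent set extends to a maximal one.

\section{Second-order arithmetic}\label{SecSOA}

The letters $A,B,C$ range over formulas of second-order arithmetic, which we identify with their codes. A formula is \emph{arithmetic} if it has no set quantifiers. The theory $\aca$ has comprehension and induction for arithmetic formulas, with set parameters. A theory is \emph{sound} if its theorems are true in the standard model.

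Let $T$ extend $\aca$ and be \emph{representable}, that is, let its derivations be described by a bounded formula $\Der(d,A)$ without set variables. Put $\Box_TA:=\exists d\,\Der(d,A)$. As usual the arithmetization is the natural one, so that $\aca$ verifies the closure of $\Box_T$ under first-order reasoning. A dot over a variable indicates that its numeral is substituted. Within proofs we omit dots, and we identify fixed numbers with their numerals. We use three classical facts; see \cite[Chapters 2 and 3]{Boolos}.

\begin{description}
\item[$\Sigma^0_1$-completeness.] If $A(\vec x)$ is $\Sigma^0_1$ and has no set variables, then $\aca$ proves each true instance of $A$, and also proves $A(\vec x)\to\Box_TA(\dot{\vec x})$.

\item[Simultaneous diagonalization.] For any formulas $C_i(x_1,\dots,x_m)$, where $1\le i\le m$, there are sentences $A_i$ with $T\vdash A_i\leftrightarrow C_i(\ulcorner A_1\urcorner,\dots,\ulcorner A_m\urcorner)$.

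\item[L\"ob's theorem.] Suppose that a predicate $P$ satisfies the \emph{derivability conditions}: for all sentences $A,B$, the theory $T$ proves $PA$ whenever it proves $A$, and it proves $P(A\to B)\to(PA\to PB)$ and $PA\to PPA$. Then $T\vdash P(PA\to A)\to PA$, and $T\vdash PA\to A$ implies $T\vdash A$. This applies in particular to $\Box_T$.
\end{description}

The order $\prec$ is given by a $\Sigma^0_1$ formula without set variables. The sentence $\wo$ says that $\prec$ is linear and that every nonempty set has a $\prec$-least element. Over $\aca$ it implies transfinite induction for arithmetic formulas. It also makes $\neg(\xi\prec\lambda)$ equivalent to $\lambda\peq\xi$, and hence to a $\Sigma^0_1$ formula.

\section{Nested $\omega$-rules}\label{SecOmega}

A formula is $\lambda$-provable if it is a theorem of $T$, or if it follows in $T$ from some $\forall x\,B(x)$ whose numerical instances are all $\xi$-provable for one $\xi\prec\lambda$. The following formalization is that of \cite{FJ}, with $\prec$ suppressed from the notation.

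\begin{definition}
The arithmetic formula $\IPC(X)$ says that $X$ consists exactly of the pairs $\langle\lambda,A\rangle$ such that
\[
\Box_TA\ \vee\ \exists\xi{\prec}\lambda\ \exists B\,\big(\forall n\,\langle\xi,B(\dot n)\rangle\in X\ \wedge\ \Box_T(\forall x\,B(x)\to A)\big).
\]
We put $\pr\lambda A:=\forall X\,(\IPC(X)\to\langle\lambda,A\rangle\in X)$.
\end{definition}

As in \cite{FJ}, the last inference of a derivation can serve as its code.

\begin{definition}
The formula $\Step(p,\lambda,A)$ says that $p$ is a triple $\langle\xi,B,d\rangle$ such that $\xi\prec\lambda$, $B$ is a formula and $\Der(d,\forall x\,B(x)\to A)$. Writing $\xi$ and $B$ for the first two components of $p$, we put
\[
\Prf(p,\lambda,A)\ :=\ \Der(p,A)\vee\big(\Step(p,\lambda,A)\wedge\forall n\,\pr\xi B(\dot n)\big).
\]
\end{definition}

\section{Introspective theories}\label{SecIntro}

The theory $T$ is \emph{$\prec$-introspective} if $T\vdash\exists X\,\IPC(X)$. From now on, \emph{$T$ is a representable, $\prec$-introspective extension of $\aca$ which proves $\wo$.} Soundness of $T$ is assumed only where stated.

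\begin{lemma}\label{Basic}
The theory $T$ proves
\begin{equation}\label{EqRec}
\pr\lambda A\leftrightarrow\exists p\,\Prf(p,\lambda,A).
\end{equation}
It also proves induction along $<$ and along $\prec$ for all formulas built from arithmetic formulas and the binary predicate $\pr\lambda A$ by connectives and number quantifiers.
\end{lemma}

\begin{proof}
Reason in $T$. Two sets satisfying $\IPC$ that agree on all pairs with first coordinate $\prec\lambda$ also agree on those with first coordinate $\lambda$. By transfinite induction they are equal. Hence there is exactly one such set $X$, and $\pr\lambda A$ is equivalent to $\langle\lambda,A\rangle\in X$. Now \eqref{EqRec} follows from $\IPC(X)$, and the formulas in question are equivalent to arithmetic formulas with parameter $X$.
\end{proof}

Every induction that we perform inside $T$ below is of this kind.

\begin{lemma}\label{Reflection}
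If $T$ is sound and $\pr\lambda A$ is true, then (the universal closure of) $A$ is true.
\end{lemma}

\begin{proof}
By soundness \eqref{EqRec} is true. Use induction on $\lambda$, noting that both the $\omega$-rule and deduction in $T$ preserve truth.
\end{proof}

\section{Soundness}\label{SecSound}

The facts in this section all have counterparts in \cite{FJ}. We save work by proving the first item of Lemma \ref{Decide} directly, so that the other two become immediate consequences.

\begin{lemma}\label{Closure}
The following are provable in $T$, with all variables universally quantified.
\begin{enumerate}
\item If $\Box_TA$, or if $\pr\xi A$ for some $\xi\prec\lambda$, then $\pr\lambda A$.
\item If $\xi\prec\lambda$ and $\forall n\,\pr\xi B(\dot n)$, then $\pr\lambda\forall x\,B(x)$.
\item If $\pr\lambda A_1$, $\pr\lambda A_2$ and $\Box_T(A_1\wedge A_2\to A)$, then $\pr\lambda A$.
\end{enumerate}
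\end{lemma}

\begin{proof}
Items 1 and 2 follow from \eqref{EqRec} and the transitivity of $\prec$. For item 3 we use induction on $\lambda$. If $\Box_TA_1$ and $\Box_TA_2$, then $\Box_TA$. Otherwise $\lambda$ is not minimal, and for $i=1,2$ there are $\xi_i\prec\lambda$ and $B_i$ with
\[
\forall n\,\pr{\xi_i}B_i(n)\qquad\text{and}\qquad\Box_T(\forall x\,B_i(x)\to A_i);
\]
if $\Box_TA_i$, take $x=x$ for $B_i$. Let $\xi$ be the larger of $\xi_1,\xi_2$, and let $B:=B_1\wedge B_2$. Item 1 and the induction hypothesis give $\forall n\,\pr\xi B(n)$. Since $\Box_T(\forall x\,B(x)\to A)$, we obtain $\pr\lambda A$.
\end{proof}

We call item 1 \emph{monotonicity} and item 2 \emph{the $\omega$-rule}. Item 3 allows us to reason in $T$ under $\pr\lambda$, which we do without further mention.

\begin{lemma}\label{Decide}
The following are provable in $T$, with all variables universally quantified.
\begin{enumerate}
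\item $\Prf(p,\lambda,A)\to\pr\lambda\Prf(\dot p,\dot\lambda,\dot A)$, and $\neg\Prf(p,\lambda,A)\to\pr\lambda\neg\Prf(\dot p,\dot\lambda,\dot A)$.
\item $\pr\lambda A\to\pr\lambda\pr{\dot\lambda}\dot A$.
\item $\lambda\prec\mu\wedge\neg\pr\lambda A\to\pr\mu\neg\pr{\dot\lambda}\dot A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reason in $T$. For each $\lambda$, item 1 implies the other two, using \eqref{EqRec} both outside and under the box. Indeed, if $\pr\lambda A$, then $\pr\lambda\Prf(p,\lambda,A)$ for some $p$, so $\pr\lambda\pr\lambda A$. If $\neg\pr\lambda A$, then $\pr\lambda\neg\Prf(p,\lambda,A)$ for every $p$, so the $\omega$-rule gives $\pr\mu\neg\pr\lambda A$.

We prove item 1 by induction on $\lambda$. By $\Sigma^0_1$-completeness, each of $\Der(p,A)$ and $\Step(p,\lambda,A)$ is provable in $T$ if it holds, and refutable in $T$ if it fails. If the first holds or the second fails, we are therefore done. Otherwise $p=\langle\xi,B,d\rangle$ with $\xi\prec\lambda$, and $\Prf(p,\lambda,A)$ is equivalent, both in fact and provably in $T$, to
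\[
C:=\forall n\,\pr\xi B(n).
\]
Items 2 and 3 are available at $\xi$ by the induction hypothesis. If $C$ holds, item 2 gives $\pr\xi\pr\xi B(n)$ for every $n$, so $\pr\lambda C$ by the $\omega$-rule. If $C$ fails, item 3 gives $\pr\lambda\neg\pr\xi B(n)$ for some $n$, so $\pr\lambda\neg C$.
\end{proof}

\begin{definition}
An \emph{arithmetic interpretation} $f$ assigns a sentence of second-order arithmetic to each propositional variable. Its extension $f_T$ to all modal formulas commutes with $\bot,\neg,\wedge$ and satisfies $f_T([\lambda]\psi)=\pr\lambda f_T(\psi)$.
\end{definition}

\begin{theorem}[Soundness]\label{Sound}
If $\glp_\prec\vdash\phi$, then $T\vdash f_T(\phi)$ for every arithmetic interpretation $f$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Closure} and \ref{Decide}.2, each $\pr\lambda$ satisfies the derivability conditions. This takes care of Necessitation, of axiom 1 and, by L\"ob's theorem, of axiom 2. Since $T$ proves every true inequality $\lambda\prec\mu$, axioms 3 and 4 follow from monotonicity and Lemma \ref{Decide}.3.
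\end{proof}

\section{Completeness}\label{SecComplete}

We now prove the converse. To show what is borrowed and what is not, let us first recall the closest earlier arguments.

\begin{enumerate}
\item Solovay \cite{Solovay} adds a root to a finite countermodel for $\gl$, and defines a function which moves to a node on finding a proof that this node is not its limit.

\item De Jongh, Jumelet and Montagna \cite{JJM} obtain the embedding from fixed points and witness comparisons, in the style of Guaspari and Solovay \cite{GS}.

\item Japaridze \cite{Japaridze} and Ignatiev \cite{Ignatiev} treat $\glp_\omega$. Since this logic is Kripke incomplete, they work with auxiliary models. Beklemishev \cite{BekSimple} simplifies the argument by using the finite models of his logic $\mathsf J$ \cite{BekKripke}.

\item Fern\'andez-Duque and Joosten \cite{FJ} also use $\mathsf J$, with a single path that responds to proofs of all levels.

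\item Pakhomov \cite{Pakhomov} embeds finite models of $\gl$ without a fixed point construction.

\item Becker and Sierra Miranda \cite{BS} avoid Kripke completeness for $\gl$ and the bimodal logic $\mathsf{ER}$, by running Solovay's construction on a failed proof search in a sequent calculus. They relate this to filtrations of the canonical model and to Japaridze's proof. They also announce a treatment of $\glp$, which we have not seen.
\end{enumerate}

We use witness comparisons as in \cite{JJM}, and we give priority to lower modalities as the polymodal proofs do. The successor step in Lemma \ref{Sets} is the familiar one from the modal completeness proof for $\gl$ \cite[Chapter 5]{Boolos}. Two features are, as far as we know, new. First, we compare proofs of the subformulas themselves, rather than refutations of the nodes of a previously built structure. Second, an application of L\"ob's theorem replaces the extra root.

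The following is Theorem 8.2 in the 2013 version of \cite{FJ}. There the conclusion is written with $T+\wo$, which has the same theorems as $T$.

\begin{theorem}\label{Main}
Let $\prec$ be a recursive well-order, and let $T$ be a sound, representable, $\prec$-introspective extension of $\aca$ which proves $\wo$. For every modal formula $\phi$,
\[
\glp_\prec\vdash\phi\quad\Longleftrightarrow\quad T\vdash f_T(\phi)\text{ for every arithmetic interpretation }f.
\]
\end{theorem}

For the rest of the section, fix $\phi$ with $\glp_\prec\nvdash\phi$.

\subsection{Histories}

Let $\beta_1,\dots,\beta_k$ be the distinct subformulas of $\phi$ that begin with a box. Write $\beta_i=[\lambda_i]\psi_i$, and call $\lambda_i$ the \emph{level} of $\beta_i$.

\begin{definition}
A \emph{history} is a list of some of the $\beta_i$, without repetitions, whose levels are weakly increasing. We write $\epsilon$ for the empty history and $st$ for concatenation.
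\end{definition}

There are finitely many histories. The next lemma contains all the modal reasoning we need.

\begin{lemma}\label{Sets}
There are maximal consistent sets $\Gamma_s$, one for each history $s$, such that the following hold whenever $st$ is a history.
\begin{enumerate}
\item If all levels in $t$ are $\succ\lambda$ and $[\lambda]\psi\in\Gamma_{st}$, then $[\lambda]\psi\in\Gamma_s$.
\item If all levels in $t$ are $\seq\lambda$ and $[\lambda]\psi\in\Gamma_s$, then $[\lambda]\psi\in\Gamma_{st}$, and either $\Gamma_{st}=\Gamma_s$ or $\psi\in\Gamma_{st}$.
\item Every entry of $s$ belongs to $\Gamma_s$.
\item There is $\chi\notin\Gamma_s$ such that either $\chi=\phi$ or some $[\mu]\chi$ is an entry of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Gamma_\epsilon$ containing $\neg\phi$. Suppose that $s'$ is $s$ followed by one entry $[\mu]\chi$. If $[\mu]\chi\in\Gamma_s$, put $\Gamma_{s'}:=\Gamma_s$. Otherwise we make a \emph{move of level $\mu$}, taking for $\Gamma_{s'}$ a maximal consistent extension of
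\[
\{\theta:[\mu]\theta\in\Gamma_s\}\cup\{[\mu]\chi,\neg\chi\}.
\]
This set is consistent: if it were not, then $[\mu]([\mu]\chi\to\chi)\in\Gamma_s$, and axiom 2 would give $[\mu]\chi\in\Gamma_s$.

By axiom 4, a move of level $\succ\lambda$ preserves $\neg[\lambda]\psi$. This gives item 1. By \eqref{EqUp}, a move of level $\seq\lambda$ leads from a set containing $[\lambda]\psi$ to one containing both $[\lambda]\psi$ and $\psi$. This gives item 2. An entry belongs to the current set as soon as it has been appended, and it stays there by item 2 because levels do not decrease. This gives item 3. For item 4, take the $\chi$ of the last move, or $\phi$ if no move was made.
\end{proof}

\subsection{The fixed point}

Suppose for a moment that a sentence $\psi^*$ is given for each subformula $\psi$ of $\phi$, including $\phi$ itself. Abbreviate $\Prf(p,\lambda_i,\psi_i^*)$ by $P_i(p)$. The \emph{actual history} lists those $\beta_i$ for which $\pr{\lambda_i}\psi_i^*$ holds, in the lexicographic order of the triples
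\[
\big(\lambda_i,\ \text{the least $p$ with }P_i(p),\ i\big).
\]
Here first coordinates are compared by $\prec$ and the others by $<$.

For each history $s$, let $H_s$ be the sentence saying that $s$ is the actual history. It is obtained by substituting the codes of the $\psi_i^*$ into a formula that does not depend on them. By Lemma \ref{Basic} the least witnesses provably exist, so $T$ proves that exactly one $H_s$ holds.

Now use simultaneous diagonalization to choose the sentences $\psi^*$ so that
\[
T\vdash\psi^*\leftrightarrow\bigvee\{H_s:\psi\in\Gamma_s\}.
\]
The sets $\Gamma_s$ need not be arithmetized, since they only determine which disjuncts are written down. For every history $s$ and subformula $\psi$ we get
\begin{equation}\label{EqTable}
T\vdash H_s\to\psi^*\ \text{ if }\psi\in\Gamma_s,\qquad
T\vdash H_s\to\neg\psi^*\ \text{ if }\psi\notin\Gamma_s.
\end{equation}

The purpose of our ordering is that the part of the actual history up to level $\lambda$ remains an initial segment under $\pr\lambda$.

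\begin{lemma}\label{Persist}
Let $s$ be a history whose levels are all $\peq\lambda$. Let $E_{s,\lambda}$ be the disjunction of $H_{st}$ over the histories $st$ such that all levels in $t$ are $\seq\lambda$, where $t$ may be empty. Then $T\vdash E_{s,\lambda}\to\pr\lambda E_{s,\lambda}$.
\end{lemma}

\begin{proof}
In $T$, the sentence $E_{s,\lambda}$ is equivalent to the conjunction of the following:
\begin{enumerate}
\item[(a)] $\pr{\lambda_i}\psi_i^*$, for each $\beta_i$ in $s$;
\item[(b)] $\neg\pr{\lambda_j}\psi_j^*$, for each $\beta_j$ not in $s$ with $\lambda_j\prec\lambda$;
\item[(c)] $\exists p\,\big(P_i(p)\wedge\forall q{<}p\ \neg P_j(q)\big)$, for each $\beta_i$ in $s$ and each $\beta_j$ of the same level which comes later in $s$ or is not in $s$. If $j<i$, read $q\le p$ for $q<p$.
\end{enumerate}
Indeed, (a) says that the entries of $s$ occur in the actual history, and (b) says that any other entry has level $\seq\lambda$. Given these, (c) says that within each level the entries of $s$ come first, and in the right order.

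It thus suffices to show $T\vdash C\to\pr\lambda C$ for each conjunct $C$. For (a), use Lemma \ref{Decide}.2 and monotonicity. For (b), use Lemma \ref{Decide}.3. For (c), reason in $T$ and take a witness $p$. As $\lambda_j=\lambda_i\peq\lambda$, Lemma \ref{Decide}.1 and monotonicity give $\pr\lambda P_i(p)$, and $\pr\lambda\neg P_j(q)$ for every $q$ within the bound. Induction on the bound brings the bounded quantifier under the box, and $\pr\lambda C$ follows.
\end{proof}

\begin{lemma}\label{BoxLemma}
For every subformula $[\lambda]\psi$ of $\phi$,
\[
T+\Box_T\phi^*\vdash([\lambda]\psi)^*\leftrightarrow\pr\lambda\psi^*.
\]
\end{lemma}

\begin{proof}
It suffices to prove the equivalence in $T+\Box_T\phi^*+H_u$ for each history $u$.

Suppose that $[\lambda]\psi\notin\Gamma_u$. The left side fails by \eqref{EqTable}. By Lemma \ref{Sets}.3, $[\lambda]\psi$ is not an entry of $u$, so $H_u$ implies that the right side fails too.

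Suppose that $[\lambda]\psi\in\Gamma_u$. The left side holds by \eqref{EqTable}, and we must derive $\pr\lambda\psi^*$. Let $s$ be the initial segment of $u$ consisting of all its entries of level $\peq\lambda$. Then $[\lambda]\psi\in\Gamma_s$ by Lemma \ref{Sets}.1. Take $\chi\notin\Gamma_s$ as in Lemma \ref{Sets}.4. For each disjunct $H_{st}$ of $E_{s,\lambda}$, Lemma \ref{Sets}.2 shows that $\chi\notin\Gamma_{st}$ or $\psi\in\Gamma_{st}$. Hence, by \eqref{EqTable},
\[
T\vdash E_{s,\lambda}\wedge\chi^*\to\psi^*.
\]
It remains to see that our assumptions make both premises $\lambda$-provable. Since $H_u$ is a disjunct of $E_{s,\lambda}$, Lemma \ref{Persist} gives $\pr\lambda E_{s,\lambda}$. If $\chi=\phi$, we have assumed $\Box_T\chi^*$. Otherwise $[\mu]\chi$ is an entry of $u$ for some $\mu\peq\lambda$, and $H_u$ gives $\pr\mu\chi^*$. In both cases $\pr\lambda\chi^*$ by monotonicity.
\end{proof}

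\begin{proof}[Proof of Theorem \ref{Main}]
One direction is Theorem \ref{Sound}. For the other, let $\phi$ be unprovable as above. Put $f(v):=v^*$ for the variables $v$ of $\phi$, and define $f$ arbitrarily elsewhere. We claim that for every subformula $\psi$ of $\phi$,
\begin{equation}\label{EqTruth}
T\vdash\Box_T\phi^*\to\big(\psi^*\leftrightarrow f_T(\psi)\big).
\end{equation}
We use induction on $\psi$. Variables are immediate. The Boolean cases follow from \eqref{EqTable}, because each $\Gamma_s$ is maximal consistent and some $H_s$ provably holds. For $[\lambda]\psi$, apply $\Box_T$ to \eqref{EqTruth} and use $\Box_T\phi^*\to\Box_T\Box_T\phi^*$. This shows that $T+\Box_T\phi^*$ proves $\Box_T(\psi^*\leftrightarrow f_T(\psi))$, and hence $\pr\lambda\psi^*\leftrightarrow\pr\lambda f_T(\psi)$. Lemma \ref{BoxLemma} completes the step.

Assume now that $T\vdash f_T(\phi)$. By \eqref{EqTruth} we have $T\vdash\Box_T\phi^*\to\phi^*$, so $T\vdash\phi^*$ by L\"ob's theorem.

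Since $T$ is sound, some $H_s$ is true. Take $\chi\notin\Gamma_s$ as in Lemma \ref{Sets}.4. By \eqref{EqTable}, $\chi^*$ is false. But either $\chi=\phi$ and $\chi^*$ is a theorem of $T$, or some $[\mu]\chi$ is an entry of $s$ and $\pr\mu\chi^*$ is true. By soundness or by Lemma \ref{Reflection}, respectively, $\chi^*$ is true. This contradiction shows that $T\nvdash f_T(\phi)$.
\end{proof}

\appendix

\section{An afterword on the base theory}\label{AppBase}

In \cite{FJ}, the theory that verifies soundness may differ from the theory whose provability is being described. For $T$ as in Section \ref{SecIntro}, our proof allows this too: if $\glp_\prec\vdash\phi$, then $f_T(\phi)$ is already provable in $U:=\aca+\wo$.

Indeed, outside the boxes, Lemma \ref{Basic} and Section \ref{SecSound} use only the subtheory $U+\exists X\,\IPC(X)$ of $T$, which therefore proves the interpretations of axioms 1--4. If instead no set satisfies $\IPC$, then every $\pr\lambda A$ holds vacuously. So do these interpretations, since each of the four axioms has a box as its conclusion. Thus $U$ proves them outright. Finally, Necessitation is preserved, because $U\vdash A$ implies $T\vdash A$, hence $U\vdash\Box_TA$, and hence $U\vdash\pr\lambda A$.

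\begin{thebibliography}{99}

\bibitem{BS}
J.~Becker and B.~Sierra Miranda.
Solovay's construction via proof search.
arXiv:2611.17165, 2026.

\bibitem{BekKripke}
L.~D. Beklemishev.
Kripke semantics for provability logic GLP.
\emph{Annals of Pure and Applied Logic}, 161:756--774, 2010.

\bibitem{BekSimple}
L.~D. Beklemishev.
A simplified proof of arithmetical completeness theorem for provability logic GLP.
\emph{Proceedings of the Steklov Institute of Mathematics}, 274:25--33, 2011.

\bibitem{Boolos}
G.~Boolos.
\emph{The Logic of Provability}.
Cambridge University Press, 1993.

\bibitem{FJ}
D.~Fern\'andez-Duque and J.~J. Joosten.
The omega-rule interpretation of transfinite provability logic.
arXiv:1302.5393, 2013. Journal version in \emph{Annals of Pure and Applied Logic}, 169:333--371, 2018.

\bibitem{GS}
D.~Guaspari and R.~M. Solovay.
Rosser sentences.
\emph{Annals of Mathematical Logic}, 16:81--99, 1979.

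\bibitem{Ignatiev}
K.~N. Ignatiev.
On strong provability predicates and the associated modal logics.
\emph{Journal of Symbolic Logic}, 58:249--290, 1993.

\bibitem{Japaridze}
G.~Japaridze.
The polymodal provability logic.
In \emph{Intensional Logics and Logical Structure of Theories}. Metsniereba, Tbilisi, 1988. In Russian.

\bibitem{JJM}
D.~de Jongh, M.~Jumelet and F.~Montagna.
On the proof of Solovay's theorem.
\emph{Studia Logica}, 50:51--69, 1991.

\bibitem{Pakhomov}
F.~Pakhomov.
Solovay's completeness without fixed points.
arXiv:1703.10262, 2017.

\bibitem{Solovay}
R.~M. Solovay.
Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics}, 25:287--304, 1976.

\end{thebibliography}

\end{document}
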